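\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\newcommand{\miss}{\overline{d}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}

\title{A degree sequence Hajnal--Szemer\'edi theorem with a constant error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A perfect $K_r$-packing in a graph is a partition of its vertex set into copies of $K_r$. Balogh, Kostochka and Treglown conjectured a sharp degree sequence condition for an $n$-vertex graph to have such a packing. Treglown proved their conjecture up to an error of $o(n)$ in the degrees, and Li and Zhang recently settled the case $r=3$. We prove the conjecture for every $r$ up to an additive constant: a graph on $n\geq 2r$ vertices, where $r$ divides $n$, has a perfect $K_r$-packing whenever its degree sequence satisfies $d_i\geq (r-2)n/r+i+20r^4\ln r$ for all $i<n/r$. The same bound on the dominant degrees of a digraph forces a perfect packing of transitive tournaments, which answers a question of Treglown. With no error term at all, we obtain a packing that covers all but at most $r^4$ vertices. The proofs combine an exchange argument with an absorbing set of bounded size, and do not use the Regularity lemma.
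\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perfect clique packings}
For graphs $H$ and $G$, an \emph{$H$-packing} in $G$ is a family of pairwise vertex-disjoint copies of $H$ in $G$. It is \emph{perfect} if every vertex of $G$ lies in one of the copies. When $H$ is complete, the minimum degree that forces a perfect packing is given by the following theorem.

\begin{thm}[Hajnal and Szemer\'edi~\cite{hs}]\label{hs}
If $r$ divides $n$ and $G$ is an $n$-vertex graph with $\delta(G)\geq (1-1/r)n$, then $G$ has a perfect $K_r$-packing.
\end{thm}

The case $r=3$ is due to Corr\'adi and Hajnal~\cite{ch}. Shorter proofs of the general case have been given by Kierstead and Kostochka~\cite{kk} and by DeBiasio~\cite{deb}. Balogh, Kostochka and Treglown conjectured that as many as $n/r$ vertices may fall below the threshold in Theorem~\ref{hs}, as long as they do so gradually.

\begin{conj}[Balogh, Kostochka and Treglown~\cite{bkt}]\label{conj}
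Let $r\geq 2$ divide $n$, and let $G$ be an $n$-vertex graph whose degree sequence $d_1\leq\dots\leq d_n$ satisfies
\begin{itemize}
\item[($\alpha$)] $d_i\geq (r-2)n/r+i$ for all $i<n/r$;
\item[($\beta$)] $d_{n/r+1}\geq (r-1)n/r$.
\end{itemize}
Then $G$ has a perfect $K_r$-packing.
\end{conj}

For $r=2$ this follows from Chv\'atal's theorem on Hamilton cycles~\cite{chv}, and the case $r=3$ was recently proved by Li and Zhang~\cite{lz}. For $r\geq 4$, the strongest general result that we know of is the following asymptotic one.

\begin{thm}[Treglown~\cite{tre}]\label{tre}
For all $r\geq 2$ and $\gamma>0$ there is an $n_0$ with the following property. If $n\geq n_0$ is divisible by $r$ and $G$ is an $n$-vertex graph with $d_i\geq (r-2)n/r+i+\gamma n$ for all $i<n/r$, then $G$ has a perfect $K_r$-packing.
\end{thm}

We replace the term $\gamma n$ by a constant.

\begin{thm}\label{main}
Let $r\geq 2$ and let $n\geq 2r$ be divisible by $r$. Suppose that $G$ is an $n$-vertex graph whose degree sequence $d_1\leq\dots\leq d_n$ satisfies
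$$d_i\geq (r-2)n/r+i+20r^4\ln r\quad\text{for all } i<n/r.$$
Then $G$ has a perfect $K_r$-packing.
\end{thm}

For each index $i$, the bound in Theorem~\ref{main} is best possible up to the additive constant (see Section~\ref{secex}). We have not optimised this constant, but our method cannot remove it, and we do not prove Conjecture~\ref{conj} itself for any $r\geq 4$.

Theorem~\ref{tre} extends to perfect $H$-packings for every graph $H$ of chromatic number $r$~\cite{tre}; see Hyde and Treglown~\cite{ht} for a refinement. Theorem~\ref{main} has no such extension. Indeed, if $r\geq 3$ and $H$ is a complete $r$-partite graph whose classes all have size at least two, then the error term must be at least of order $\sqrt n$~\cite[Proposition~3.1]{tre}.

\subsection{Perfect packings in directed graphs}
Let $T_r$ be the transitive tournament on $r$ vertices; $T_r$-packings in digraphs are defined just as for graphs. The \emph{dominant degree} of a vertex $x$ is $d^*(x):=\max\{d^+(x),d^-(x)\}$. Listing these numbers in non-decreasing order gives the \emph{dominant degree sequence} $d^*_1\leq\dots\leq d^*_n$.

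Czygrinow, DeBiasio, Kierstead and Molla~\cite{cdkm} showed that minimum outdegree $(1-1/r)n$ forces a perfect $T_r$-packing when $r$ divides $n$. Chang, DeBiasio, Kierstead, Wei and Yan~\cite{cdkwy} showed that minimum dominant degree $(1-1/r)n$ is already enough. Treglown~\cite[Theorem~1.6]{tre} proved the analogue of Theorem~\ref{tre} for dominant degree sequences, and asked whether $\gamma n$ can be replaced there by an additive constant. Li and Zhang~\cite{lz} gave an exact answer for $r=3$. Our next result shows that the answer is yes for every $r$.

\begin{thm}\label{maindi}
Let $r\geq 2$ and let $n\geq 2r$ be divisible by $r$. Suppose that $G$ is an $n$-vertex digraph with
$$d^*_i\geq (r-2)n/r+i+20r^4\ln r\quad\text{for all } i<n/r.$$
Then $G$ has a perfect $T_r$-packing.
\end{thm}

Theorem~\ref{main} follows from Theorem~\ref{maindi} on replacing each edge by two oppositely directed edges.

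In the absence of an error term, a result of Hyde, Liu and Treglown~\cite{hlt} shows that a graph as in Conjecture~\ref{conj} has a $K_r$-packing covering all but $o(n)$ vertices. We reduce this to a constant too.

\begin{thm}\label{near}
Let $r\geq 2$ divide $n$. Suppose that $G$ is an $n$-vertex digraph with
$$d^*_i\geq (r-2)n/r+i\quad\text{for all } i<n/r.$$
Then $G$ has a $T_r$-packing that covers all but at most $r^4$ vertices. In particular, every graph satisfying $(\alpha)$ has a $K_r$-packing that covers all but at most $r^4$ vertices.
\end{thm}

\subsection{Organisation of the paper}
Section~\ref{secnot} contains notation and some simple facts, and Section~\ref{secex} describes the extremal examples. In Section~\ref{secder} we state an absorbing result and an almost perfect packing result, and deduce Theorems~\ref{maindi} and~\ref{near} from them. The almost perfect packing result is proved in Section~\ref{secapp}. We explain the idea behind our absorbing set in Section~\ref{secover} and construct it in Section~\ref{secabs}. The proofs are self-contained; in particular they do not rely on Theorem~\ref{hs}.

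\section{Notation and preliminaries}\label{secnot}

\subsection{Definitions and notation}
Throughout, $r\geq 2$ is fixed and
$$\ell:=\lfloor r^2/3\rfloor .$$
Digraphs have no loops and at most one edge in each direction between two vertices. Let $F$ be a digraph. For $X\subseteq V(F)$ we write $F[X]$ for the subdigraph induced by $X$, and $F\setminus X$ for $F[V(F)\setminus X]$. We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$.

Given distinct vertices $x$ and $y$, we say that $x$ \emph{sees} $y$ if $F$ has an edge from $x$ to $y$, and that $x$ \emph{misses} $y$ otherwise. A vertex sees a set if it sees every element of that set. We write
$$\miss(x):=|V(F)|-1-d^+(x)$$
for the number of vertices that $x$ misses.

A set of vertices is \emph{transitive} if it can be ordered so that each vertex sees all later ones. A \emph{tile} is a transitive set of size $r$, that is, the vertex set of a copy of $T_r$. From now on a \emph{packing} is a family of disjoint tiles. The following fact is immediate and will be used without further mention.

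\begin{fact}
Subsets of transitive sets are transitive. If $X$ and $Y$ are transitive and every vertex of $X$ sees $Y$, then $X\cup Y$ is transitive.
\end{fact}

A \emph{link} of a vertex $x$ is a set $U$ of $r-1$ vertices such that $U+x$ is a tile. Let $\cP$ be a packing that does not cover $x$. A vertex $u$ in a tile $T\in\cP$ is an \emph{opening for $x$ in $\cP$} if $x$ sees $T-u$. In this case $T-u$ is a link of both $u$ and $x$.

\begin{fact}\label{open}
If $\cP$ has $m$ tiles and does not cover $x$, then $x$ has at least $2m-\miss(x)$ openings in $\cP$.
\end{fact}

\begin{proof}
A tile contains $r\geq 2$ openings if $x$ misses none of its vertices, and one opening if $x$ misses exactly one. So a tile in which $x$ misses $j$ vertices contains at least $2-j$ openings. Now sum over all tiles.
\end{proof}

\subsection{Good digraphs}
Let $C$ and $k$ be positive integers. A digraph $F$ with an ordered vertex set $v_1,\dots,v_{rk}$ is \emph{$C$-good} if $d^+(v_i)\geq (r-2)k+\min\{i,k\}+C$ for all $i$, or equivalently if
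\begin{equation}\label{good}
\miss(v_i)\leq 2k-\min\{i,k\}-C-1\quad\text{for all } i.
\end{equation}
The outdegrees need not be monotone in $i$, so adding an edge to a $C$-good digraph keeps it $C$-good. Taking $i=k$ in \eqref{good} shows that $k>C$.

We call $i$ the \emph{index} of $v_i$. The vertex $v_i$ is \emph{small} if $i<k$ and \emph{big} otherwise. Thus there are $(r-1)k+1$ big vertices, and
\begin{equation}\label{big}
\miss(x)\leq k-C-1\quad\text{for every big vertex } x.
\end{equation}

\begin{fact}\label{greedy}
Let $S$ be a set of big vertices in a $C$-good digraph.
\begin{itemize}
\item[(a)] If $|S|\leq r-1$, then more than $(r-1)C$ big vertices are seen by every vertex of $S$.
\item[(b)] If $|S|=r$, then at least $rC$ vertices are seen by every vertex of $S$.
\end{itemize}
\end{fact}

\begin{proof}
By \eqref{big}, each vertex of $S$ rules out at most $k-C$ vertices, counting itself. This leaves at least $(r-1)k+1-(r-1)(k-C)$ big vertices in (a), and at least $rk-r(k-C)$ vertices in (b).
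\end{proof}

The next observation lets us work with outdegrees only. It plays the role of the consistent tournaments in~\cite{tre}; a direction is also fixed at each vertex in~\cite{lz}.

\begin{fact}\label{dom}
For every digraph $G$ there is a digraph $F$ on $V(G)$ such that $d^+_F(x)=d^*_G(x)$ for all $x$, and every tile of $F$ spans a copy of $T_r$ in $G$.
\end{fact}

\begin{proof}
Let the outneighbourhood of $x$ in $F$ be the larger of its out- and inneighbourhood in $G$, breaking ties arbitrarily. Suppose that $u_1,\dots,u_r$ are such that each sees all later ones in $F$. Then in $G$ each $u_i$ either sends edges to all of $u_{i+1},\dots,u_r$ or receives edges from all of them. Adding a source or a sink to a transitive tournament gives a transitive tournament. So, by downward induction on $i$, the set $\{u_i,\dots,u_r\}$ spans a transitive tournament in $G$.
\end{proof}

\section{Extremal examples for Theorem~\ref{main}}\label{secex}
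The following result shows that none of the inequalities in ($\alpha$) can be weakened. The first construction in its proof is taken from~\cite{bkt}.

\begin{prop}\label{ex}
Let $1\leq j<k$. There is a graph $G$ on $rk$ vertices with no perfect $K_r$-packing such that $d_1=\dots=d_j=(r-2)k+j-1$ and $d_{j+1}\geq (r-1)k$.
\end{prop}

\begin{proof}
Let $J$ consist of a clique on $j$ vertices, an independent set of $2k-2j+1$ vertices completely joined to this clique, and $j-1$ isolated vertices. If $j$ is odd, we may instead take $J:=K_{j,2k-j}$. In both cases $J$ has $2k$ vertices, of which $j$ have degree $2k-j$ and the rest have degree at most $j$. Moreover, the complement of $J$ has no perfect matching.

Let $G$ be the complement of the disjoint union of $J$ and $r-2$ copies of $K_k$. Its degrees are as claimed. In a perfect $K_r$-packing of $G$, each of the $k$ cliques would contain exactly one vertex from each copy of $K_k$. The remaining vertices of these cliques would form a perfect matching in the complement of $J$, which is impossible.
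\end{proof}

These examples contain independent sets of size $n/r$ when $r\geq 3$, and such sets also explain why our method needs an additive constant. We will set aside a bounded number of copies of $K_r$ before packing the rest of the graph. If the graph has an independent set of size $n/r$, then setting aside a single copy of $K_r$ that avoids this set leaves a graph with no perfect $K_r$-packing.

\section{Deriving Theorems~\ref{maindi} and~\ref{near}}\label{secder}

\subsection{The auxiliary results}
As in~\cite{tre}, we first reserve an absorbing set $M$ and then pack almost all of the other vertices. Here, however, both $M$ and the set of uncovered vertices have size bounded in terms of $r$. The absorbing set is only required to deal with big vertices.

\begin{thm}\label{absorb}
Let $C\geq 18r^4\ln r$ and let $F$ be a $C$-good digraph. Then there are an integer $\mu$ with $2(\mu+\ell+1)\leq C$ and a set $M$ of $r\mu$ vertices with the following property. If $F\setminus M$ has a packing whose uncovered vertices are all big and number at most $r\ell$, then $F$ has a perfect packing.
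\end{thm}

The second result supplies such a packing. It is important that the bound $r\ell$ does not depend on $|M|$.

\begin{thm}\label{approx}
Let $F$ be a $C$-good digraph and let $M$ be any set of $r\mu$ vertices, where $\mu\geq 0$ is an integer with $2(\mu+\ell+1)\leq C$. Then $F\setminus M$ has a packing whose uncovered vertices are all big and number at most $r\ell$.
\end{thm}

\subsection{Proof of Theorem~\ref{maindi}}
Set $k:=n/r\geq 2$ and $C:=\lceil 18r^4\ln r\rceil$, so that $C+1\leq 20r^4\ln r$. Let $F$ be the digraph given by Fact~\ref{dom}, and order its vertices so that $d^+_F(v_i)=d^*_i$. For $i<k$ we have $d^*_i\geq (r-2)k+i+C+1$. For $i\geq k$ we have $d^*_i\geq d^*_{k-1}\geq (r-1)k+C$. Hence $F$ is $C$-good.

Let $M$ be the set given by Theorem~\ref{absorb}. By Theorem~\ref{approx}, $F\setminus M$ has a packing whose uncovered vertices are all big and number at most $r\ell$. So $F$ has a perfect packing, and by Fact~\ref{dom} this yields a perfect $T_r$-packing in $G$.\qed

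\subsection{Proof of Theorem~\ref{near}}
Set $k:=n/r$. The statement is trivial for $k=1$, so let $k\geq 2$. Take $F$ from Fact~\ref{dom} and order its vertices so that $d^+_F(v_i)=d^*_i$. Then $\miss(v_i)\leq 2k-i-1$ for $i<k$, and $\miss(v_i)\leq\miss(v_{k-1})\leq k$ for $i\geq k$.

Set $C:=2\ell+2$. Obtain $F'$ from $F$ by appending $r(C+1)$ new vertices to the order, each joined in both directions to all other vertices. Then $F'$ has $rk'$ vertices, where $k':=k+C+1$. The new vertices miss nothing, and $\miss(v_i)$ is unchanged for $i\leq n$. Since $k=k'-C-1$, condition \eqref{good} holds with $k'$ in place of $k$. So $F'$ is $C$-good.

Apply Theorem~\ref{approx} to $F'$ with $M=\emptyset$, and discard every tile that contains a new vertex. The number of vertices of $F$ left uncovered is at most
$$r\ell+(r-1)r(2\ell+3)\leq \tfrac23r^4-\tfrac13r^3+3r^2-3r\leq r^4.$$
By Fact~\ref{dom}, the remaining tiles give the required $T_r$-packing in $G$.\qed

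\section{Almost perfect packings in digraphs}\label{secapp}

\subsection{Outline of the proof of Theorem~\ref{approx}}
We take a largest packing and split its uncovered vertices into transitive sets that are as large as possible. Suppose that $j+1$ of these sets have size $j$, and consider the tiles that are seen by at least one of their vertices. A degree count shows that few edges to these tiles are missing. On the other hand, many edges must be missing, since otherwise an exchange would enlarge one of the sets.

This count requires the uncovered vertices to be big, before and after each exchange. To ensure this we give each tile a weight that depends only on its \emph{two} vertices of least index. In a packing of maximum weight every small vertex is covered, and a tile that is seen by an uncovered vertex contains at most two small vertices.

Some of the ingredients have earlier sources. Exchanging an uncovered vertex for one of larger index is a key step in~\cite{tre}. Li and Zhang~\cite{lz} combine such exchanges with a potential that controls the triangles consisting of small vertices, and our weight serves a similar purpose. Optimising a partition into cliques of different sizes is a standard device (see, for example, Fischer~\cite{fis}). Counting edges only to those classes into which a vertex can be moved is in the spirit of~\cite{kk}.

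\subsection{Proof of Theorem~\ref{approx}}
Suppose that the theorem fails. Fix the ordered vertex set $v_1,\dots,v_{rk}$ and the set $M$, and let $F$ be a $C$-good counterexample with as many edges as possible. Clearly $F$ is not complete. Adding an edge to $F$ gives a $C$-good digraph, which has a packing with at least $k-\mu-\ell$ tiles avoiding $M$. At most one of these tiles uses the new edge. So the maximum number $m$ of tiles in a packing of $F\setminus M$ satisfies
\begin{equation}\label{m}
m\geq k-\mu-\ell-1\geq k-C/2.
\end{equation}
For the rest of the proof, `uncovered' refers to vertices of $F\setminus M$.

Give the vertex $v_i$ \emph{weight} $\max\{k-i,0\}$. So the small vertices have distinct positive weights and the big vertices have weight zero. The weight of a tile is the sum of the two largest weights of its vertices, and the weight of a packing is the sum of the weights of its tiles. Call a packing of $F\setminus M$ \emph{optimal} if it has $m$ tiles and, subject to this, maximum weight.

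\begin{claim}\label{c1}
In an optimal packing, every uncovered vertex is big.
\end{claim}

\begin{proof}
Suppose that $\cP$ is optimal and that $x=v_i$ is uncovered, where $i<k$. For $T\in\cP$, let $f(T)$ be the number of vertices of $T$ that $x$ misses plus the number of vertices of $T$ with index less than $i$. By \eqref{good} and \eqref{m},
$$\sum_{T\in\cP}f(T)\leq\miss(x)+i-1\leq 2k-C-2<2m.$$
So $f(T)\leq 1$ for some $T\in\cP$.

Suppose first that $T$ has no vertex of index less than $i$. As $x$ misses at most one vertex of $T$, there is a vertex $u\in T$ such that $x$ sees $T-u$. The weight of $x$ exceeds that of every vertex of $T$, so the tile $T-u+x$ has larger weight than $T$.

Otherwise $T$ has exactly one vertex $z$ of index less than $i$, and $x$ sees $T$. Take any $u\in T-z$. The weight of $x$ exceeds that of every vertex of $T-z$, so again the tile $T-u+x$ has larger weight than $T$.

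In both cases, replacing $T$ by $T-u+x$ contradicts the optimality of $\cP$.
\end{proof}

\begin{claim}\label{c2}
If an uncovered vertex $x$ sees a tile $T$ of an optimal packing, then $T$ contains at most two small vertices.
\end{claim}

\begin{proof}
Otherwise, let $u$ be the small vertex of $T$ with the largest index. By Claim~\ref{c1} the vertex $x$ is big, so the tile $T-u+x$ has the same weight as $T$. Replacing $T$ by this tile gives an optimal packing in which the small vertex $u$ is uncovered. This contradicts Claim~\ref{c1}.
\end{proof}

Now consider an optimal packing $\cP$ together with a partition of its uncovered vertices into non-empty transitive sets of size at most $r-1$, which we call \emph{parts}. Let $a_j$ be the number of parts of size $j$. Choose $\cP$ and the partition so that $(a_{r-1},a_{r-2},\dots,a_1)$ is lexicographically as large as possible.

\begin{claim}\label{c3}
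Let $X$ and $X'$ be distinct parts of size $j$, and suppose that some $x\in X$ sees a tile $T\in\cP$. Then at least $j+1$ vertices of $T$ are missed by some vertex of $X'$.
\end{claim}

\begin{proof}
Let $A$ be the set of vertices of $T$ that are seen by every vertex of $X'$. Suppose for a contradiction that $|A|\geq r-j$.

If $j=r-1$, pick $u\in A$. Then $X'+u$ and $T-u+x$ are disjoint tiles, and replacing $T$ by them gives a packing with $m+1$ tiles. This is impossible, so $j\leq r-2$.

Suppose next that $A$ contains a big vertex $u$. Replace $T$ by $T-u+x$. Since $u$ and $x$ are both big, the new packing is optimal. Replace the parts $X$ and $X'$ by $X-x$ and $X'+u$, omitting $X-x$ if it is empty. This increases $a_{j+1}$ and does not change $a_i$ for $i>j+1$, a contradiction.

So $A$ consists of small vertices. Since $|A|\geq r-j\geq 2$, Claim~\ref{c2} shows that $j=r-2$ and that $A$ consists of the only two small vertices of $T$. Hence $X'\cup A$ is a tile of the same weight as $T$, and replacing $T$ by it gives an optimal packing. Replace the parts $X$ and $X'$ by $X-x$ (if this is non-empty) and $(T\setminus A)+x$. The last set is transitive and has size $r-1$, while $X$ and $X'$ have size $r-2$. So $a_{r-1}$ increases, again a contradiction.
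\end{proof}

\begin{claim}\label{c4}
We have $a_j\leq j$ for all $1\leq j\leq r-1$.
\end{claim}

\begin{proof}
Suppose that there are $j+1$ parts of size $j$, and let $W$ be their union. Let $\cF$ be the set of tiles of $\cP$ that are seen by at least one vertex of $W$. Let $N$ be the number of pairs $(x,u)$ such that $x\in W$, $u$ lies in a tile of $\cF$, and $x$ misses $u$.

Each $x\in W$ is big, so $\miss(x)<m$ by \eqref{big} and \eqref{m}. Further, $x$ misses a vertex in each of the $m-|\cF|$ tiles outside $\cF$. So $x$ misses fewer than $|\cF|$ vertices in the tiles of $\cF$. It follows that
$$N<|W||\cF|=j(j+1)|\cF|.$$
On the other hand, each $T\in\cF$ is seen by a vertex in one of the $j+1$ parts. By Claim~\ref{c3}, each of the other $j$ parts contributes at least $j+1$ pairs $(x,u)$ with $u\in T$. Hence $N\geq j(j+1)|\cF|$, a contradiction.
\end{proof}

By Claim~\ref{c4}, the number of uncovered vertices is at most $\sum_{j=1}^{r-1}j^2<r^3/3$. This number is divisible by $r$, so it is at most $r\ell$. By Claim~\ref{c1}, all of these vertices are big. Thus $F$ is not a counterexample, and the proof is complete.\qed

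\section{Overview of the absorbing approach}\label{secover}
The absorbing method goes back to R\"odl, Ruci\'nski and Szemer\'edi~\cite{rrs}. For packing problems it is usually built on sets that can be packed together with either of two given vertices; see Lo and Markstr\"om~\cite{lo} and the $H$-paths of~\cite{tre}. We use sets of this kind as well. The difficulty is that our absorbing set must have bounded size, and a bounded set need not contain a link of every vertex. In a dense random graph, for instance, some vertex has no neighbour in it at all.

We get round this by letting the almost perfect packing do part of the work. An uncovered big vertex has more than $k$ openings, and it can trade places with any of them. So it is enough to be able to absorb most of the vertices that might occur as openings. An averaging argument shows that $O(r\ln r)$ links suffice for this.

The absorbing set will be a disjoint union of sets $L_1,\dots,L_{r\ell}$, each with a perfect packing and a distinguished vertex $c_j\in L_j$. The set $L_j$ can take in any vertex that has one of its chosen links, and release $c_j$ in return. The vertices $c_j$ are chosen so that, once released, they form new tiles. To get from a chosen link to $c_j$ we pass through big vertices. This is possible because an opening of a big vertex shares a link with that vertex, and any two big vertices have a common link.

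\section{The absorbing result for Theorem~\ref{maindi}}\label{secabs}

\subsection{Connecting big vertices}

\begin{lemma}\label{connect}
Let $F$ be a $C$-good digraph. Let $Y$ be a non-empty set of big vertices, and let $Z\supseteq Y$ be a set of vertices with $|Z|+r(|Y|+1)\leq (r-1)C$. Then there is a set $S\subseteq V(F)\setminus Z$ of size $r(|Y|+1)-1$ such that $F[S+y]$ has a perfect packing for every $y\in Y$.
\end{lemma}

\begin{proof}
We choose the vertices of $S$ one at a time using Fact~\ref{greedy}. At each step fewer than $(r-1)C$ vertices lie in $Z$ or have been chosen already, so we can avoid all of them.

First choose $r-1$ big vertices, each seen by all the earlier ones, and let $U$ be the set of these. For each $y\in Y$ choose a big vertex $y'$ that is seen by every vertex of $U$. Then $U$ is a link of each $y'$.

Next, for each $y\in Y$, choose a set $U_y$ of $r-1$ vertices, each of which is seen by $y$, by $y'$ and by all earlier vertices of $U_y$. Here we take the first $r-2$ vertices to be big, using Fact~\ref{greedy}(a), and obtain the last one from Fact~\ref{greedy}(b). Then $U_y$ is a link of both $y$ and $y'$.

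Set $S:=U\cup\bigcup_{y\in Y}(U_y+y')$, which has the required size. Given $y\in Y$, the tiles $U_y+y$, $U+y'$ and $U_z+z'$ for $z\in Y-y$ form a perfect packing of $F[S+y]$.
\end{proof}

\subsection{Proof of Theorem~\ref{absorb}}
Let $F$ have ordered vertex set $v_1,\dots,v_{rk}$. Set
$$t:=r\ell,\qquad p:=\lceil 2r\ln(4r)\rceil,\qquad \mu_0:=t(3p+2).$$
Since $4r\leq r^3$, we have $C\geq 6r^4\ln(4r)$. Also $t\leq r^3/3$ and $3p+2\leq 6r\ln(4r)+5$. Therefore
\begin{equation}\label{const}
2(\mu_0+\ell+r+1)\leq 4r^4\ln(4r)+5r^3\leq C.
\end{equation}
From this and $k>C$ we obtain
\begin{equation}\label{const2}
r(\mu_0+1)\leq rC/2\leq (r-1)C\qquad\text{and}\qquad rt\leq k/4.
\end{equation}
We construct $M$ in two stages. It will never have more than $r\mu_0$ vertices.

\medskip
\noindent{\bf Stage 1: choosing the links.}
Start with $M=\emptyset$. This stage has $t$ rounds, each of at most $p$ steps. In every step we choose a \emph{branch} $(U,w,U',y)$. This consists of two vertices $w,y$ and two sets $U,U'$, all disjoint from each other and from the current set $M$, such that
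\begin{itemize}
\item $U$ is a link of $w$;
\item $y$ is big, and $U'$ is a link of both $w$ and $y$.
\end{itemize}
We then add the two tiles $U+w$ and $U'+y$ to $M$. We call $U$ the \emph{entrance} of the branch.

At any moment of round $j$, call a vertex $w$ \emph{exposed} if
\begin{itemize}
\item[(i)] the index of $w$ is greater than $k/2$;
\item[(ii)] there are a big vertex $y\neq w$ and a common link $U'$ of $w$ and $y$ such that $U'\cup\{w,y\}$ is disjoint from the current set $M$;
\item[(iii)] no entrance chosen so far in round $j$ is a link of $w$.
\end{itemize}
Within a round, a vertex that is not exposed cannot become exposed later. The round ends when no vertex is exposed or when $p$ steps have been made, whichever comes first.

\begin{claim}\label{step}
Suppose that the round has not ended, and let $E$ be the set of exposed vertices. Then there is a branch whose entrance is a link of at least $|E|/(2r)$ vertices of $E$.
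\end{claim}

\begin{proof}
The current size of $M$ is a multiple of $r$ and is at most $2rpt\leq r\mu_0$. So by \eqref{const} and Theorem~\ref{approx}, $F\setminus M$ has a packing $\cP$ with at least $k-\mu_0-\ell$ tiles.

For each $w\in E$, fix $y_w$ and $U'_w$ as in (ii). Let $\cP_w$ consist of the tiles of $\cP$ that are disjoint from $U'_w\cup\{w,y_w\}$. By \eqref{const},
$$|\cP_w|\geq k-\mu_0-\ell-r-1\geq k-C/2.$$
By (i) and \eqref{good} we have $\miss(w)\leq 3k/2-C$. So Fact~\ref{open} shows that $w$ has at least $k/2$ openings in $\cP_w$.

As $F$ has $rk$ vertices, some vertex $u$ is an opening for $w$ in $\cP_w$ for at least $|E|/(2r)$ of the vertices $w\in E$. Let $T$ be the tile of $\cP$ that contains $u$, and set $U:=T-u$. Then $U$ is a link of each of these vertices $w$, and is disjoint from $U'_w\cup\{w,y_w\}$. So for any one of them, $(U,w,U'_w,y_w)$ is a branch as required.
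\end{proof}

In each step we choose a branch as in Claim~\ref{step}. This multiplies the number of exposed vertices by at most $1-1/(2r)$. Since $rk(1-1/(2r))^p\leq rke^{-p/(2r)}\leq k/4$, we conclude that
\begin{equation}\label{few}
\text{at the end of each round, at most $k/4$ vertices are exposed.}
\end{equation}

\medskip
\noindent{\bf Stage 2: connecting the branches.}
Using Fact~\ref{greedy}(a) and \eqref{const2}, greedily choose $\ell$ disjoint tiles that consist of big vertices outside $M$, and add them to $M$. List their vertices as $c_1,\dots,c_t$ so that each of the $\ell$ consecutive blocks of $r$ vertices is a tile.

Now consider $j=1,\dots,t$ in turn. Let $p_j\leq p$ be the number of branches chosen in round $j$. Let $Y_j$ consist of $c_j$ and the vertex $y$ of each such branch $(U,w,U',y)$. Apply Lemma~\ref{connect} with $Y_j$ and the current set $M$ in the roles of $Y$ and $Z$. This gives a set $S_j$ of size $r(p_j+2)-1$, which we add to $M$.

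Let $L_j$ be the union of $S_j+c_j$ and the $2p_j$ tiles added to $M$ in round $j$. Then $|L_j|=r(3p_j+2)$, and the final set $M$ is the disjoint union of $L_1,\dots,L_t$. Hence $|M|=r\mu$ for some integer $\mu\leq\mu_0$. By \eqref{const2}, this bound also shows that the size condition of Lemma~\ref{connect} held in each application. By \eqref{const} we have $2(\mu+\ell+1)\leq C$.

\begin{claim}\label{lane}
The following hold for each $1\leq j\leq t$.
\begin{itemize}
\item[(a)] $F[L_j]$ has a perfect packing.
\item[(b)] If $v\notin M$ and some entrance chosen in round $j$ is a link of $v$, then $F[L_j-c_j+v]$ has a perfect packing.
\end{itemize}
\end{claim}

\begin{proof}
For (a), take a perfect packing of $F[S_j+c_j]$ together with the tiles added in round $j$. For (b), let $(U,w,U',y)$ be a branch from round $j$ such that $U$ is a link of $v$. Take the tiles $U+v$ and $U'+w$, a perfect packing of $F[S_j+y]$, and the two tiles added for each other branch of round $j$.
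\end{proof}

It remains to show that $M$ has the absorbing property. Let $\cP$ be a packing of $F\setminus M$ whose uncovered vertices $x_1,\dots,x_s$ are all big, where $s\leq t$. Note that $r$ divides $s$. By \eqref{const}, $\cP$ has at least $k-\mu_0-\ell\geq k-C/2$ tiles. So by Fact~\ref{open} and \eqref{big}, each $x_j$ has more than $k$ openings in $\cP$.

For $j=1,\dots,s$ in turn, choose an opening $w_j$ for $x_j$, lying in a tile $Q_j\in\cP$, such that
\begin{itemize}
\item the index of $w_j$ is greater than $k/2$;
\item $w_j$ was not exposed at the end of round $j$;
\item $Q_j\notin\{Q_1,\dots,Q_{j-1}\}$.
\end{itemize}
This is possible because, by \eqref{few} and \eqref{const2}, the three requirements exclude at most $k/2$, $k/4$ and $rt\leq k/4$ vertices respectively.

The set $Q_j-w_j$ is a common link of $w_j$ and the big vertex $x_j$, and $Q_j+x_j$ is disjoint from the final set $M$. So at the end of round $j$ the vertex $w_j$ satisfied both (i) and (ii). As it was not exposed, it failed (iii). That is, some entrance chosen in round $j$ is a link of $w_j$.

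We now obtain a perfect packing of $F$ by taking
\begin{itemize}
\item the tiles of $\cP$ other than $Q_1,\dots,Q_s$;
\item the tiles $Q_j-w_j+x_j$ for $j\leq s$;
\item a perfect packing of $F[L_j-c_j+w_j]$ for each $j\leq s$, given by Claim~\ref{lane}(b);
\item a perfect packing of $F[L_j]$ for each $j>s$, given by Claim~\ref{lane}(a);
\item the $s/r$ tiles formed by $c_1,\dots,c_s$.
\end{itemize}
This completes the proof of Theorem~\ref{absorb}.\qed

\begin{thebibliography}{99}

\bibitem{bkt} J. Balogh, A.V. Kostochka and A. Treglown, On perfect packings in dense graphs, \emph{Electron. J. Combin.} {\bf 20} (2013), \#P57; arXiv:1110.3490.

\bibitem{cdkwy} Y. Chang, L. DeBiasio, H.A. Kierstead, S. Wei and J. Yan, The Hajnal--Szemer\'edi theorem in digraphs revisited, arXiv:2608.12207 (2026).

\bibitem{chv} V. Chv\'atal, On Hamilton's ideals, \emph{J. Combin. Theory Ser. B} {\bf 12} (1972), 163--168.

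\bibitem{ch} K. Corr\'adi and A. Hajnal, On the maximal number of independent circuits in a graph, \emph{Acta Math. Acad. Sci. Hungar.} {\bf 14} (1963), 423--439.

\bibitem{cdkm} A. Czygrinow, L. DeBiasio, H.A. Kierstead and T. Molla, An extension of the Hajnal--Szemer\'edi theorem to directed graphs, \emph{Combin. Probab. Comput.} {\bf 24} (2015), 754--773.

\bibitem{deb} L. DeBiasio, A shortcut to the Hajnal--Szemer\'edi theorem, arXiv:2612.15724 (2026).

\bibitem{fis} E. Fischer, Variants of the Hajnal--Szemer\'edi theorem, \emph{J. Graph Theory} {\bf 31} (1999), 275--282.

\bibitem{hs} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.

\bibitem{hlt} J. Hyde, H. Liu and A. Treglown, A degree sequence Koml\'os theorem, \emph{SIAM J. Discrete Math.} {\bf 33} (2019), 2041--2061.

\bibitem{ht} J. Hyde and A. Treglown, A degree sequence version of the K\"uhn--Osthus tiling theorem, \emph{Electron. J. Combin.} {\bf 27} (2020), \#P3.48.

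\bibitem{kk} H.A. Kierstead and A.V. Kostochka, A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring, \emph{Combin. Probab. Comput.} {\bf 17} (2008), 265--270.

\bibitem{lz} M. Li and L.-P. Zhang, The triangle case of the Balogh--Kostochka--Treglown conjecture and a directed extension, arXiv:2612.07708 (2026).

\bibitem{lo} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, \emph{Graphs Combin.} {\bf 31} (2015), 679--712.

\bibitem{rrs} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} {\bf 15} (2006), 229--251.

\bibitem{tre} A. Treglown, A degree sequence Hajnal--Szemer\'edi theorem, \emph{J. Combin. Theory Ser. B} {\bf 118} (2016), 13--43.

\end{thebibliography}

\end{document}
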